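# A short proof of the Chen–Hou theorem on $C^{1,\alpha}$ blowup for the Boussinesq and Euler equations with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hou proved that, for all small $\alpha$, the 2D Boussinesq equations in a half plane have finite-energy $C^{1,\alpha}$ solutions with an asymptotically self-similar singularity. They also proved blowup in the same class for the axisymmetric Euler equations in a cylinder. We give a short, self-contained proof of both results. Linear stability follows from the maximum principle, because one combination of the unknowns solves a closed scalar equation. One contraction in a weighted Hölder space then treats both equations. The proof also shows that the profile is $C^\alpha$ and that the Euler singularity is asymptotically self-similar.

## 1. Introduction

### 1.1 The theorem

The Boussinesq equations in $\mathbb R^2_+=\{\mathbf x=(x,y):y>0\}$ are

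$$
\omega_t+\mathbf u\cdot\nabla\omega=\theta_x,\quad \theta_t+\mathbf u\cdot\nabla\theta=0,\quad \mathbf u=(u,v)=(-\psi_y,\psi_x),\quad -\Delta\psi=\omega,\quad \psi|_{y=0}=0. \tag{1}
$$

For axisymmetric Euler flow in a periodic cylinder, let $R\le1$ be the distance to the axis and $x\in\mathbb R/2\mathbb Z$ the axial variable. Let $u^\vartheta$ and $\omega^\vartheta$ be the angular velocity and vorticity. The meridional velocity is the curl of $\tilde\psi e_\vartheta$, where $-\Delta(\tilde\psi e_\vartheta)=\omega^\vartheta e_\vartheta$ and $\tilde\psi|_{R=1}=0$. In the variables

$$
y=(1-R^2)/2,\qquad \omega=\omega^\vartheta/R,\qquad \theta=(Ru^\vartheta)^2,\qquad \psi=R\tilde\psi,
$$

the equations read

$$
\omega_t+\mathbf u\cdot\nabla\omega=\frac{\theta_x}{(1-2y)^2},\quad \theta_t+\mathbf u\cdot\nabla\theta=0,\quad \mathbf u=(-\psi_y,\psi_x),\quad -\psi_{yy}-\frac{\psi_{xx}}{1-2y}=\omega. \tag{2}
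$$

**Theorem.** There is $\alpha_0>0$ such that the following holds for every $\alpha\in(0,\alpha_0)$. There are $\gamma=1/\alpha+O(1)>0$ and a profile $(\Omega_*,\Theta_*)$, with velocity $\mathbf U_*$, such that $\Omega_*\not\equiv0$, $\ \Omega_*,\nabla\Theta_*\in C^\alpha(\overline{\mathbb R^2_+})$, and

$$
(\gamma\mathbf x+\mathbf U_*)\cdot\nabla\Omega_*=\partial_x\Theta_*-\Omega_*,\qquad (\gamma\mathbf x+\mathbf U_*)\cdot\nabla\Theta_*=(\gamma-2)\Theta_*. \tag{3}
$$

**(a) Boussinesq.** There are $\omega_0\in C_c^\alpha(\overline{\mathbb R^2_+})$ and $\theta_0\in C_c^{1,\alpha}(\overline{\mathbb R^2_+})$ for which the unique solution of (1) blows up at a finite time $T$. For $t<T$ it stays in this class and $\mathbf u\in C^{1,\alpha}\cap L^2$. The singularity is focusing and asymptotically self-similar: for some $\kappa>0$, as $t\to T$,

$$
(T-t)\,\omega\big(\kappa(T-t)^\gamma\,\cdot\,,t\big)\to\Omega_*,\qquad (T-t)^2\,(\nabla\theta)\big(\kappa(T-t)^\gamma\,\cdot\,,t\big)\to\nabla\Theta_*\qquad\text{in }C^\alpha(\overline{\mathbb R^2_+}). \tag{4}
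$$

**(b) Euler.** There are $\omega_0^\vartheta\in C^\alpha$, odd in $x$, and $0\le u_0^\vartheta\in C^{1,\alpha}$, even in $x$, both supported away from the axis, for which the unique Euler solution blows up at a finite time $T$. For $t<T$ the velocity is $C^{1,\alpha}$ and has finite energy in each period. Moreover, (4) holds for some $\kappa>0$, with $\omega,\theta$ restricted to one period and extended by zero.

### 1.2 Previous results

The scenario was found numerically by Luo and Hou [13]. Building on Elgindi's $C^{1,\alpha}$ singularity [8], Chen and Hou [5, Theorems 1.1 and 1.2] proved:

- statement (a), with a profile in $C^{\alpha/40}$ and convergence in weighted Sobolev norms;
- statement (b) without (4), which they left open.

Their proof takes about a hundred pages. It uses tuned weighted $L^2$ energies, two families of weighted $H^3$ spaces with their product rules, a separate $C^1$ estimate for $\theta_y$, and an iterated localization of the elliptic problem in the cylinder. I know of no other proof of (a). Chen's refinement [3], with data smooth away from one point, uses the stability theorem of [5].

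Chen and Hou [6] later proved nearly self-similar blowup from smooth data in the same setting, by a long computer-assisted argument. Self-similar $C^{1,\alpha}$ singularities without boundary are constructed in [4, 9, 15]. Multiscale constructions now give Euler blowup from smooth data [1, 14, 16]. These last two groups of results concern other domains or mechanisms and do not give (a).

### 1.3 What is new

The main contribution is the proof, which has three new ingredients.

1. **A closed scalar equation.** To leading order in $\alpha$, the dynamics is $f_t=g$, $g_t=Lg$, $L=\int_z^\infty f$. This model preserves the relation $g=\frac23Lf$, under which it reduces to $L_t=L^2/3$. The linearized defect in this relation solves a closed equation, (17) below, whose local damping dominates its nonlocal term pointwise. This replaces the weighted energy estimates of [5].
2. **One Hölder scale.** In the coordinates $(\log x,\operatorname{arsinh}(y/x))$, the Biot–Savart estimate is uniform in $\alpha$, the product rule is trivial, and the flow is almost non-contracting. All unknowns lie in the same space.
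3. **One contraction for both equations.** The cylinder contributes only an exponentially decaying error. A single difference estimate gives both existence and convergence.

The exponent $\alpha$ for the profile, and (4) for Euler, strengthen the statements of [5].

The following ideas are borrowed. The small parameter, the variable $r^\alpha$ and the leading term of the Biot–Savart law come from Elgindi [8]; see also Kiselev–Šverák [12]. The explicit approximate profile and the normalization at the origin come from [5]. Weighted $L^\infty$ and Hölder estimates along an outgoing flow are used in [6], and bounded correctors of the weight appear, for example, in [11]. Lemma 1 is a partial Schauder estimate in the spirit of [7].

No result of these papers is used. We use only classical linear elliptic theory ($H^2$, higher-order and Schauder estimates for Dirichlet problems with smooth coefficients and boundary [10]) and the $L^2$ uniqueness of Lipschitz solutions.

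## 2. Norms and the Biot–Savart law

Throughout, $0<\alpha\le\frac12$, and the constants in $\lesssim$ and $O(\cdot)$ are independent of $\alpha$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

The functions $\omega,\psi$ are odd in $x$ and $\theta$ is even, so we work in $Q=\{x>0,\ y\ge0\}$. Let $(r,\beta)$ be polar coordinates, and put

$$
\rho=\log r,\qquad z=r^\alpha,\qquad w=1+z,\qquad \zeta=z/w,\qquad \Gamma=\cos^\alpha\beta .
$$

Thus $x^\alpha=\Gamma z$. The coordinates $\xi=(\log x,\operatorname{arsinh}(y/x))$ map $Q$ onto $\mathbb H=\mathbb R\times[0,\infty)$. We have $\sin\beta=\tanh\xi_2$, $\cos\beta=1/\cosh\xi_2$ and $\rho=\xi_1+\log\cosh\xi_2$. The $\xi$-gradient $\partial=(\partial_1,\partial_2)$ is

$$
\partial_1=\mathbf x\cdot\nabla=\partial_\rho=\alpha z\partial_z,\qquad \partial_2=r\partial_y=\sin\beta\,\partial_\rho+\cos\beta\,\partial_\beta .
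$$

A *weight* is a positive function $m$ such that the $\xi$-derivatives of $\log m$ of orders $1,2,3$ are bounded by absolute constants. Examples are products of bounded powers of $r$, $1+r$, $w$ and $\cos\beta$. For $k=0,1,2$ set

$$
|f|_{k,m}=\|f/m\|_{C^{k,1/2}(\mathbb H)},\qquad |f|_k=|f|_{k,1}.
$$

We use the following elementary facts without comment.

- $|fg|_{k,mm'}\lesssim|f|_{k,m}|g|_{k,m'}$.
- If $m\le Km'$ on the support of $f$, then $|f|_{k,m'}\lesssim K|f|_{k,m}$.
- For $k\ge1$, $|f|_{k,m}$ is comparable to $\sup|f/m|+|\partial f|_{k-1,m}$.
- The coordinates $(\rho,\xi_2)$ give equivalent norms. For radial $m$, integration in $\beta$ against a bounded density is a bounded operator.
- Dilations of $Q$ are translations in $\xi_1$.

Let $(-\Delta)^{-1}\omega$ denote the solution of $-\Delta\psi=\omega$ that is continuous on $\overline Q$, vanishes on both half axes, and is $o(r^2)$ at infinity. It is unique by odd reflection and Liouville's theorem. For compactly supported $\omega$ it is the usual stream function.

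We write $b=(\mathbf u\cdot\nabla\xi_1,\mathbf u\cdot\nabla\xi_2)$, so that $\mathbf u\cdot\nabla=b\cdot\partial$, and

$$
L_\omega(\rho)=\frac2\pi\int_\rho^\infty\!\!\int_0^{\pi/2}\omega\,\sin2\beta\,d\beta\,d\rho' .
$$

**Lemma 1.** Let $m(\rho)$ be a radial weight with $|m'|\le m/2$ and $\int_0^\infty m\,d\rho<\infty$. If $\psi=(-\Delta)^{-1}\omega$, then for $k=0,1,2$,

$$
|u_x+L_\omega|_{k,m}+|u_y|_{k,\Gamma m}+|v_x|_{k,\Gamma m}+\big|b-(-1,\,2\sin\beta)L_\omega\big|_{k,m}\lesssim|\omega|_{k,\Gamma m}.
$$

*Proof.* Normalize $|\omega|_{k,\Gamma m}=1$ and write $L=L_\omega$. For $\psi=r^2\Psi$ we have

$$
-(\partial_\rho+2)^2\Psi-\Psi_{\beta\beta}=\omega,\qquad b_2=\frac{2\Psi+\Psi_\rho}{\cos\beta},\qquad b_1=-\Psi_\beta-b_2\sin\beta. \tag{5}
$$

Split $\omega=-2L'\sin2\beta+g$. Then $g(\rho,\cdot)$ is orthogonal to $\sin2\beta$, and $|L'|_{k,m}+|g|_{k,\Gamma m}\lesssim1$.

*The first mode.* Its stream function is $\Lambda(\rho)xy$, where $\Lambda=\int_0^\infty4e^{-4t}L(\rho-t)\,dt$. Differentiating under the integral gives $|\Lambda'|_{k,m}\lesssim1$. The functions $\Lambda-L=-\Lambda'/4$ and $\Lambda''=4(L'-\Lambda')$ obey the same bound. For this mode,

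$$
b=\big(-\Lambda-\Lambda'\sin^2\beta,\ (2\Lambda+\Lambda')\sin\beta\big).
$$

Also $u_x+\Lambda$, $u_y$ and $v_x$ are combinations of $\Lambda',\Lambda''$ with trigonometric polynomial coefficients. In $u_y$ and $v_x$ these coefficients contain the factor $\sin2\beta$, and $|\sin2\beta|_{k,\Gamma}\lesssim1$. So the first mode gives the terms with $L$, up to admissible errors.

*The other modes.* Their stream function is $r^2\Phi$, where

$$
\Phi=\int_0^\infty\phi_t\,dt,\qquad \phi_t=e^{t(\partial_\rho+2)^2}e^{t\partial_\beta^2}g,
$$

and $e^{t\partial_\beta^2}$ is the Dirichlet heat semigroup on $(0,\pi/2)$. We claim that

$$
|(\Phi,\Phi_\rho,\Phi_{\rho\rho},\Phi_{\beta\beta})|_{k,\Gamma m}+|(\Phi_\beta,\Phi_{\rho\beta})|_{k,m}\lesssim1. \tag{6}
$$

By the equation in (5), it suffices to treat the five functions other than $\Phi_{\beta\beta}$.

Let $k=0$. For $f(\beta)$ orthogonal to $\sin2\beta$,

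$$
\|\partial_\beta^je^{t\partial_\beta^2}f\|_\infty\lesssim t^{-j/2}e^{-8t}\|f\|_\infty,\qquad |e^{t\partial_\beta^2}f|\lesssim e^{-8t}\,\Gamma\,\|f/\Gamma\|_\infty .
$$

For $t\ge1$ both bounds follow from the sine series, whose lowest eigenvalue is $16$. For $t\le1$ the first follows by reflection. The second then follows from the maximum principle, since $\Gamma$ is concave and nonnegative.

The operator $e^{t(\partial_\rho+2)^2}$ is convolution with $E_t(h)=(4\pi t)^{-1/2}e^{-2h-h^2/4t}$. For $i\ge1$, the kernel $E_t^{(i)}$ has mean zero, and

$$
\int E_t\,e^{|h|/2}dh\lesssim e^{7t},\qquad \int|E_t^{(i)}|\,|h|^{1/2}e^{|h|/2}dh\lesssim t^{1/4-i/2}e^{7t}.
$$

Since $|g|\lesssim\Gamma m$ and $|g(\rho-h,\beta)-g(\rho,\beta)|\lesssim|h|^{1/2}e^{|h|/2}\,\Gamma m(\rho)$, we obtain for $i+j\le3$

$$
|\partial_\rho^i\partial_\beta^j\phi_t|\lesssim t^{\min(i,1)/4-(i+j)/2}\,e^{-t}\,m,
$$

with an extra factor $\Gamma$ when $j=0$.

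Let $F_t$ be the integrand of one of the five functions, divided by its weight in (6). As $\cos\beta\le\Gamma$, the last bound gives $|F_t|\lesssim t^{-3/4}e^{-t/2}$ and $|\partial F_t|\lesssim t^{-5/4}$. Hence $\int F_t\,dt$ is bounded, and its increment over a distance $\delta$ is

$$
\lesssim\int_0^\infty\min(t^{-3/4},\,\delta t^{-5/4})\,dt\lesssim\delta^{1/2}.
$$

This proves (6) for $k=0$.

For $k\ge1$, apply the case $k-1$ to $g$ and to $g_\rho$. This controls $\partial_\rho$ of the five functions. It also controls their $\beta$-derivatives $\Phi_\beta,\Phi_{\rho\beta},\Phi_{\rho\rho\beta},\Phi_{\beta\beta},\Phi_{\rho\beta\beta}$ in $|\cdot|_{k-1,m}$. Multiplication by $\cos\beta$ supplies the factor $\Gamma$, and (6) follows.

The second derivatives of $r^2\Phi$ are trigonometric combinations of the six functions in (6). In $(r^2\Phi)_{xx}$ and $(r^2\Phi)_{yy}$, the functions $\Phi_\beta,\Phi_{\rho\beta}$ carry the factor $\sin2\beta$. This gives the bounds for $u_x,u_y,v_x$.

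Finally, $f=2\Phi+\Phi_\rho$ vanishes at $\beta=\pi/2$, so in the coordinates $(\rho,\xi_2)$,

$$
\frac f{\cos\beta}=-\int_0^\infty\frac{\cosh\xi_2}{\cosh(\xi_2+t)}\,f_\beta(\rho,\xi_2+t)\,dt .
$$

The quotient under the integral and its derivatives are $O(e^{-t})$. Hence $|f/\cos\beta|_{k,m}\lesssim|f_\beta|_{k,m}\lesssim1$, and (5) gives the bound for $b$. ∎

Near the point $x=y=0$, the Biot–Savart law of the cylinder is a perturbation of this one. Write $\chi_d=\chi(r/d)$ and $m_0=r^{1/2}/(1+r)$.

**Lemma 2.** There are an absolute constant $d\in(0,1/48)$ and a linear operator $\mathcal R$ such that

$$
|\mathcal R\omega|_{k,\Gamma m_0}\lesssim|\chi_d\,\omega|_{k,\Gamma r^{-1/2}}\qquad(k=1,2).
$$

If $\omega$ is supported in $\{r\le d\}$, its stream function in (2) equals $(-\Delta)^{-1}(\omega+\mathcal R\omega)$ on $\{r\le3d\}$.

*Proof.* Let $\psi$ be the stream function in (2) of the odd periodic extension of $\chi_d\omega\in L^2$. Put

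$$
\phi=\chi_{3d}\psi\in H^2,\qquad \Sigma=-\Delta\phi,\qquad \mathcal R\omega=\Sigma-\chi_d\omega .
$$

The last assertion of the lemma is then clear. The elliptic equation in (2) gives

$$
\Sigma=K\Sigma+\chi_d\omega+g,\qquad K=\chi_{6d}\,\frac{2y}{1-2y}\,\partial_x^2(-\Delta)^{-1},
$$

where $g$ collects the terms with derivatives on $\chi_{3d}$.

The function $g$ is supported in $\{3d\le r\le6d\}$, and near this set $\psi$ solves a homogeneous Dirichlet problem with smooth coefficients. Thus $\|g\|_{C^4}\le C_d\|\chi_d\omega\|_{L^2}$. Since $g$ is odd in $x$, it follows that $|g|_{k,\Gamma}\le C_d|\chi_d\omega|_{k,\Gamma r^{-1/2}}$.

The operator $K$ has norm $O(d)$ on $L^2$ by Plancherel's theorem. It also has norm $O(d)$ for $|\cdot|_{k,\Gamma r^{-1/2}}$, by the bound on $v_x$ in Lemma 1. Fix $d$ so that these norms are at most $\frac12$. The Neumann series for $\Sigma$ converges in both spaces, so $|\Sigma|_{k,\Gamma r^{-1/2}}\lesssim|\chi_d\omega|_{k,\Gamma r^{-1/2}}$.

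The factor $y$ in $K$ gains one power of $r$. As $\mathcal R\omega=K\Sigma+g$ is supported in $\{r\le12d\}$, the estimate follows. ∎

We can therefore treat both problems through one system on $Q$:

$$
\omega_t+\mathbf u\cdot\nabla\omega=(1+J)\theta_x,\qquad \theta_t+\mathbf u\cdot\nabla\theta=0,\qquad \psi=(-\Delta)^{-1}(\omega+\mathcal R\omega). \tag{7}
$$

In the *Boussinesq case*, $J=0$ and $\mathcal R=0$. In the *Euler case*, $J=\chi_d\,((1-2y)^{-2}-1)$ and $\mathcal R$ is as in Lemma 2. In that case, a solution of (7) with $\omega,\theta$ supported in $\{r\le d\}$ solves (2).

## 3. The rescaled system

Prescribe the length scale $\lambda(s)$ by $\lambda^\alpha=\alpha^3e^{-s}$. For functions $a(s),c(s)$ chosen below, define $t(s)$ and $\tau(s)$ by

$$
\frac{dt}{ds}=\frac\tau c,\qquad \frac{d\tau}{ds}=-\frac{a\tau}c,\qquad t(0)=0,\quad\tau(0)=1. \tag{8}
$$

Set $\Omega(\mathbf x,s)=\tau\,\omega(\lambda\mathbf x,t)$ and $G(\mathbf x,s)=\tau^2(\nabla\theta)(\lambda\mathbf x,t)$. Put

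$$
J_s=J(\lambda\,\cdot),\qquad \mathcal R_s\Omega=\big[\mathcal R(\Omega(\cdot/\lambda))\big](\lambda\,\cdot).
$$

From now on $\mathbf U=(U,V)$ and $b$ belong to the stream function $(-\Delta)^{-1}(\Omega+\mathcal R_s\Omega)$. With

$$
D=\partial_s+z\partial_z+\tilde b\cdot\partial,\qquad \tilde b=b/c,
$$

system (7) becomes

$$
\begin{aligned}
cD\Omega&=-a\Omega+(1+J_s)G_1,\\
cDG_1&=-(2a+U_x)G_1-V_xG_2,\\
cDG_2&=-(2a-U_x)G_2-U_yG_1 .
\end{aligned}\tag{9}
$$

Let $q=L_{\Omega+\mathcal R_s\Omega}(-\infty)$ be the strain at the origin, and choose

$$
a=q-2,\qquad c=4-(1-\alpha)q .
$$

This choice freezes the leading terms of $\Omega$ and $G_1$ at the origin. With $\mu=\frac\pi4\alpha(2+\alpha)$, define the unknown $W=(A,B,H)$ by

$$
\Omega=\frac{3\mu x^\alpha}{w^2}(1+A),\qquad G_1=\frac{6\mu x^\alpha}{w^3}(1+B),\qquad G_2=\frac{6\mu z}{w^3}H. \tag{10}
$$

Let $X^k$ be the space with norm $\|W\|_k=|W|_{k,z^{1/2}}$. Let $\langle\cdot\rangle$ be the average in $\beta$ with respect to the probability measure $(1+\frac\alpha2)\Gamma\sin2\beta\,d\beta$. The constant $\mu$ is chosen so that

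$$
L_\Omega=\frac3w+\ell,\qquad \ell(z)=\int_z^\infty\frac{3\langle A\rangle}{w^2}\,dz'.
$$

Write $\ell_0=\ell(0)$, and introduce the abbreviations

$$
\sigma=\alpha(b_1+q),\qquad n=c-1+\alpha\,b\cdot\partial\rho,\qquad p=3\zeta-q-U_x .
$$

Then $cD\log x^\alpha=4-q+\sigma$, $\ cD\log z=1+n$ and $cD\log w=\zeta(1+n)$. Substituting (10) into (9) gives the exact system

$$
\begin{aligned}
cDA&=\tfrac2w(B-A)+(2\zeta n-\sigma)(1+A)+\tfrac2wJ_s(1+B),\\
cDB&=(p+3\zeta n-\sigma)(1+B)-\Gamma^{-1}V_xH,\\
cDH&=-\tfrac6wH+\big(9-3q+(3\zeta-1)n-p\big)H-\Gamma U_y(1+B).
\end{aligned}\tag{11}
$$

Its principal linear part is

$$
\mathcal LW=\Big(\tfrac2w(B-A)-2\zeta\ell_0,\ \ \ell-\ell_0-3\zeta\ell_0,\ \ -\tfrac6wH\Big).
$$

**Lemma 3.** For small $\alpha$, system (11) has the form

$$
\big(\partial_s+z\partial_z+\tilde b(s,W)\cdot\partial\big)W=\mathcal LW+N(s,W), \tag{12}
$$

where $\mathcal L$ is bounded on $X^1$ and $X^2$. If $\|W\|_2,\|W'\|_2\le\sqrt\alpha$, the following hold.

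1. We have $\|N(s,W)\|_2\lesssim\alpha$, and
$$\|N(s,W)-N(s,W')\|_1\lesssim\sqrt\alpha\,\|W-W'\|_1,\qquad |\tilde b(s,W)-\tilde b(s,W')|_1\lesssim\|W-W'\|_1 .$$
2. The field $\tilde b$ satisfies
$$\tilde b_2|_{\xi_2=0}=0,\qquad |\tilde b|_2\lesssim1,\qquad \partial\tilde b\ge-\tfrac1{30}\ \text{ as a quadratic form}. \tag{13}$$
Pointwise, $|\tilde b|\lesssim w^{-1/2}+\lambda^{\alpha/2}$.
3. In the Boussinesq case, $N$, $\tilde b$ and $q$ do not depend explicitly on $s$. In the Euler case they differ from their Boussinesq values by $O(\alpha e^{-s/2})$, in $\|\cdot\|_1$, $|\cdot|_1$ and absolute value respectively.

*Proof.* Let $k\in\{1,2\}$ and $m_1=zw^{-3/2}\le\min(\zeta,w^{-1/2})$. From $\partial_\rho\ell=-3\alpha zw^{-2}\langle A\rangle$ we get

$$
|\ell|_{k,w^{-1/2}}+|\ell-\ell_0|_{k,\zeta}\lesssim\|A\|_k,\qquad |\partial\ell|_{k,m_1}\lesssim\alpha\|A\|_k. \tag{14}
$$

Since $\zeta\le\min(1,z^{1/2})$, multiplication by a function $f$ maps both the constants and $X^k$ into $X^k$, with norm $\lesssim|f|_{k,\zeta}$. In particular $\mathcal L$ is bounded.

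By (10), $|\Omega|_{k,\Gamma m_1}\lesssim\alpha(1+\|A\|_k)$. Where $\lambda r\le1$ we have $m_1\le z^{-1/2}\le\lambda^{\alpha/2}(\lambda r)^{-1/2}$. So Lemma 2 gives

$$
|\mathcal R_s\Omega|_{k,\Gamma m_0(\lambda r)}\lesssim\alpha\lambda^{\alpha/2}(1+\|A\|_k).
$$

Both $m_0(\lambda r)$ and its $\rho$-integral from $-\infty$ are $\lesssim\min(1,r^{1/2})\lesssim\zeta$. Hence the same upper bound holds for $|L_{\mathcal R_s\Omega}(-\infty)|$ and for $|L_{\mathcal R_s\Omega}-L_{\mathcal R_s\Omega}(-\infty)|_{k,\zeta}$. Also $|J|_{k,r^\alpha}\lesssim1$, so $|J_s/w|_{k,\zeta}\lesssim\lambda^\alpha=\alpha^3e^{-s}$.

Write $O_m(\alpha)$ for an affine function $F_0+F_1A$ of $A$ with $|F_0|_{k,m}\lesssim\alpha$ and $|F_1A|_{k,m}\lesssim\alpha\|A\|_k$. Lemma 1, applied to $\Omega$ and to $\mathcal R_s\Omega$, gives

$$
\begin{gathered}
q=3+\ell_0+O_1(\alpha),\qquad b=(3/w+\ell)\,(-1,\,2\sin\beta)+O_1(\alpha),\\
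U_x+q,\ \ b_1+q\ =\ 3\zeta-(\ell-\ell_0)+O_\zeta(\alpha),\qquad U_y/\Gamma,\ \ V_x/\Gamma\ =\ O_\zeta(\alpha).
\end{gathered}\tag{15}
$$

Consequently

$$
p=\ell-\ell_0+O_\zeta(\alpha),\qquad \sigma=O_\zeta(\alpha),\qquad c-1,\ n\ =\ -\ell_0+O_1(\alpha).
$$

The right side of (11) is therefore the sum of $\mathcal LW$, a bounded quadratic map on $X^k$, and a polynomial map on $X^k$ of degree at most two with coefficients $O(\alpha)$. Dividing by $c$ proves (12) and assertion 1. Assertion 3 follows from the bounds on $\mathcal R_s$ and $J_s$.

For assertion 2, tangency follows from (5), and $|\tilde b|_2\lesssim1$ from (15). Also by (15),

$$
\partial\tilde b=\operatorname{diag}(0,\ 6w^{-1}\cos^2\beta)+O(\sqrt\alpha).
$$

Finally, by Lemma 1, the part of $b$ due to $\Omega$ is $\lesssim|L_\Omega|+m_1\lesssim w^{-1/2}$, and the part due to $\mathcal R_s\Omega$ is $\lesssim\lambda^{\alpha/2}$. ∎

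## 4. Linear stability

In this section $\tilde b(s,\xi)$ is any given continuous field satisfying (13). Suprema are taken over space and over an arbitrary interval $0\le s\le s_1$, and constants do not depend on $s_1$. Equations are understood along the characteristics of $D$, which stay in $\mathbb H$.

**Lemma 4.** Let a vector-valued $f$ solve $Df+Mf=g$, where the matrix $M$ satisfies $M\ge\frac15$ as a quadratic form and $|M|_1\lesssim1$. Then

$$
\sup_s|f|_k\lesssim|f(0)|_k+\sup_s|g|_k\qquad(k=0,1).
$$

*Proof.* For $k=0$ we need only $M\ge\frac16$ and $|M|_0\lesssim1$. Along characteristics, $\sup|f|\le\sup|f(0)|+6\sup|g|$.

By (13) and the convexity of $\mathbb H$, the distance $\delta$ between two characteristics $\xi,\xi'$ obeys $\dot\delta\ge-\delta/30$. So $F=|f(\xi)-f(\xi')|/\delta^{1/2}$ obeys

$$
\dot F\le-\big(\tfrac16-\tfrac1{60}\big)F+|g|_0+|M|_0\sup|f| .
$$

This proves the case $k=0$. For $k=1$, apply that case to $\partial f$. Its equation has matrix at least $\frac15-\frac1{30}=\frac16$ and source $\partial g-(\partial M)f$. ∎

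**Proposition 5.** Let $\alpha$ be small, $k\in\{1,2\}$ and $0\le\nu\le\frac15$. If $W$ is bounded in $X^k$ on $[0,s_1]$ and $DW=\mathcal LW+S$, then

$$
\sup_se^{\nu s}\|W\|_k\lesssim\|W(0)\|_k+\sup_se^{\nu s}\|S\|_k .
$$

*Proof.* Replace $W,S$ by $e^{\nu s}W,e^{\nu s}S$, so that $(D-\nu)W=\mathcal LW+S$. Put

$$
E=\|W(0)\|_k+\sup_s\|S\|_k+\alpha\sup_s\|W\|_k .
$$

It suffices to show $\sup_s\|W\|_k\lesssim E$, since the last term of $E$ can then be absorbed.

**Step 1: derivatives.** The function $f=z^{-1/2}\partial B$ solves

$$
Df+\Big(\frac{Dz}{2z}-\nu+\partial\tilde b\Big)f=z^{-1/2}\big(\partial\ell-3\ell_0\,\partial\zeta+\partial S_2\big).
$$

Since $Dz/z=1+\alpha\,\tilde b\cdot\partial\rho$, the matrix is at least $\frac12-\frac15-\frac1{30}-O(\alpha)\ge\frac15$. Differentiating a function of $z$ produces a factor $\alpha$. Together with (14), this shows that the source is $O(E)$ in $|\cdot|_{k-1}$. Lemma 4 gives $\|\partial B\|_{k-1}\lesssim E$.

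The same argument applies to $\partial H$ and then to $\partial A$. Their matrices contain the additional positive terms $6/w$ and $2/w$, and the source for $\partial A$ contains the term $\frac2w\partial B$, which is already bounded. Thus

$$
\sup_s\|\partial W\|_{k-1}\lesssim E .
$$

In particular the advection term $\tilde b\cdot\partial W$ is now a known error. With $D_0=\partial_s+z\partial_z-\nu$, we have pointwise

$$
D_0W=\mathcal LW+O(Ez^{1/2}). \tag{16}
$$

It remains to show that $|W|\lesssim Ez^{1/2}$. We use the following maximum principle. If $(\partial_s+z\partial_z)F+\delta F=g$ with a positive function $\delta$, then

$$
\sup|F|\le\sup|F(0)|+\sup|g/\delta| .
$$

**Step 2: a closed equation.** Define

$$
P=B-A-\frac{w\ell}3 .
$$

By (16),

$$
D_0(B-A)=-\frac2wP+\frac\ell3-(1+\zeta)\ell_0+O(Ew^{1/2}).
$$

An integration by parts, using $(z/w^2)_z=2w^{-3}-w^{-2}$, followed by (16) gives

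$$
\begin{aligned}
D_0\ell&=\int_z^\infty\frac{3\langle D_0A\rangle}{w^2}+\int_z^\infty\frac{6\langle A\rangle}{w^3}-\ell\\
&=\int_z^\infty\frac{6\langle B\rangle}{w^3}-\ell-\Big(\frac6w-\frac3{w^2}\Big)\ell_0+O(Ew^{-1/2}).
\end{aligned}
$$

Since $6w^{-3}\langle B-P\rangle=-(2\ell/w)_z$, the last integral equals $\int_z^\infty6w^{-3}\langle P\rangle+2\ell/w$. Therefore

$$
D_0\Big(\frac{w\ell}3\Big)=2w\int_z^\infty\frac{\langle P\rangle}{w^3}+\frac\ell3-(1+\zeta)\ell_0+O(Ew^{1/2}).
$$

On subtracting, the terms with $\ell$ and $\ell_0$ cancel:

$$
D_0P+\frac2wP=-2w\int_z^\infty\frac{\langle P\rangle}{w^3}\,dz'+O(Ew^{1/2}). \tag{17}
$$

Let $F=P/w^{1/2}$ and $\Pi=\sup|F|$, which is finite by (14). The equation for $F$ has damping coefficient

$$
\frac2w+\frac\zeta2-\nu\ \ge\ \frac9{5w}+\frac{3\zeta}{10}\ \ge\ \frac3{10}.
$$

Its right side is at most

$$
2w^{1/2}\,\Pi\int_z^\infty w^{-5/2}dz'+O(E)=\frac{4\Pi}{3w}+O(E).
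$$

The maximum principle gives $\Pi\le\frac{20}{27}\Pi+O(E)$, so $\Pi\lesssim E$. As $z\to0$ we have $P\to-\ell_0/3$. Hence $\sup_s|\ell_0|\lesssim E$.

**Step 3: the remaining system.** Once $\ell_0$ is known, the nonlocal term $\ell-\ell_0$ depends only on smaller values of $z$, and a weight absorbs it. Let

$$
m=z^{1/2}e^{20\zeta},\qquad \bar A=\sup|A|/m,\qquad \bar B=\sup|B|/m .
$$

Since $d\zeta=dz/w^2$,

$$
|\ell-\ell_0|\le3\bar A\,z^{1/2}\int_0^\zeta e^{20\zeta'}d\zeta'\le\tfrac3{20}\,\bar A\,m .
$$

We have $zm_z/m-\nu\ge\frac3{10}$. So the damping coefficients for $A/m$, $B/m$ and $H/m$ in (16) are at least $\frac3{10}+\frac2w$, $\frac3{10}$ and $\frac3{10}$. The maximum principle gives

$$
\bar A\le\bar B+O(E),\qquad \bar B\le\tfrac12\bar A+O(E),\qquad \sup|H|/m\lesssim E .
$$

Thus $|W|\lesssim Em\lesssim Ez^{1/2}$. ∎

## 5. Proof of the theorem

### 5.1 Initial data

Let $\eta=\chi(\alpha^2z)^2$. At $s=0$ take

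$$
\Omega_0=\frac{3\mu x^\alpha}{w^2}\,\eta,\qquad G_0=\nabla\Theta_0,\qquad \Theta_0=\Big(\varepsilon+\frac{6\mu}{1+\alpha}\,\frac{x^{1+\alpha}}{w^3}\Big)\eta .
$$

For $\varepsilon=0$, with $f=\frac\alpha{1+\alpha}(z\eta_z-3\zeta\eta)$, this corresponds to

$$
W_0=\big(\eta-1,\ \ \eta-1+f\cos^2\beta,\ \ f\,\Gamma\sin\beta\cos\beta\big).
$$

Since $\eta-1$ is supported where $z^{-1/2}\le\alpha$, we have $\|W_0\|_2\lesssim\alpha$.

The term $\varepsilon\nabla\eta$ is supported in an annulus, and its first component has the factor $\cos\beta$. It therefore adds at most $C_\alpha\varepsilon$ to $\|W_0\|_2$. We take $\varepsilon=0$ in the Boussinesq case and $\varepsilon=\alpha/C_\alpha>0$ in the Euler case.

### 5.2 A global solution of (12)

Let $\mathcal B$ be the set of $W\in C([0,\infty);X^1)$ with $\|W(s)\|_2\le\sqrt\alpha$ for all $s$. It is complete for the metric $\sup_s\|\cdot\|_1$. For $W\in\mathcal B$, let $\widehat W$ solve the linear problem

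$$
\big(\partial_s+z\partial_z+\tilde b(s,W)\cdot\partial\big)\widehat W=\mathcal L\widehat W+N(s,W),\qquad \widehat W(0)=W_0 .
$$

This is a transport equation perturbed by a bounded operator. Iterating Duhamel's formula along characteristics solves it in $X^2$ on every finite interval.

By Lemma 3 and Proposition 5 with $k=2$ and $\nu=0$, we have $\|\widehat W\|_2\lesssim\alpha$. The equation then shows that $\widehat W$ is Lipschitz in $s$ with values in $X^1$. Thus $\widehat W\in\mathcal B$ for small $\alpha$.

For $W,W'\in\mathcal B$, the difference $\widehat W-\widehat W'$ solves the same linear equation with zero data and source

$$
N(s,W)-N(s,W')-\big(\tilde b(s,W)-\tilde b(s,W')\big)\cdot\partial\widehat W' . \tag{18}
$$

By Lemma 3, the $X^1$ norm of (18) is $\lesssim\sqrt\alpha\,\|W(s)-W'(s)\|_1$. Proposition 5 with $k=1$ shows that $W\mapsto\widehat W$ is a contraction for small $\alpha$. Its fixed point solves (12) for all $s\ge0$, with $\|W(s)\|_2\lesssim\alpha$.

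### 5.3 Convergence

Let each of $W,W'$ be one of the two solutions just constructed, Boussinesq or Euler. For $h\ge0$ put $Z(s)=W(s)-W'(s+h)$. As in (18), and using assertion 3 of Lemma 3,

$$
DZ=\mathcal LZ+S,\qquad \|S(s)\|_1\lesssim\sqrt\alpha\,\|Z(s)\|_1+\alpha e^{-s/2}.
$$

Apply Proposition 5 with $k=1$ and $\nu=\frac15$ on finite intervals, and absorb the first term. This gives $\|Z(s)\|_1\lesssim\alpha e^{-s/5}$, uniformly in $h$.

Hence both solutions converge to the same limit $W_\infty$:

$$
\|W(s)-W_\infty\|_1\lesssim\alpha e^{-s/5},\qquad \|W_\infty\|_2\lesssim\alpha. \tag{19}
$$

Integrate (12) over $[s,s+1]$ and let $s\to\infty$. This shows that $W_\infty$ is a steady solution in the Boussinesq case. By (15) and assertion 3 of Lemma 3, the functions $a,c$ are $1+O(\alpha)$ and converge exponentially to the values $a_\infty,c_\infty$ of this steady solution.

### 5.4 Return to the original variables

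Define $t$ and $\tau$ by (8). Then $\tau e^{a_\infty s/c_\infty}$ has a positive finite limit, so $T=t(\infty)$ is finite. With $\gamma=c_\infty/(\alpha a_\infty)=1/\alpha+O(1)$,

$$
\frac{T-t}\tau\to\frac1{a_\infty},\qquad \frac\lambda{(T-t)^\gamma}\to\kappa\in(0,\infty). \tag{20}
$$

Undo the scaling to obtain $\omega$ and $\mathbf u$ on $[0,T)$. Let $\theta$ be the function transported by $\mathbf u$ from $\theta_0=\lambda(0)\,\Theta_0(\cdot/\lambda(0))$. Along each particle path, $\nabla\theta$ and $\tau^{-2}G(\cdot/\lambda,s)$ solve the same linear ODE with the same data. They are therefore equal, and $(\omega,\theta)$ solves (7). In particular $G$ is a gradient, and so is its limit $G_\infty$.

**Support.** Along a particle path let $Y=\lambda^\alpha z$. This is the $\alpha$-th power of the physical distance to the origin, and $dY/ds=\alpha Y\,\tilde b\cdot\partial\rho$.

While $Y\le1$, Lemma 3 gives $|\tilde b|\lesssim\lambda^{\alpha/2}Y^{-1/2}$, so

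$$
\Big|\frac d{ds}\sqrt Y\Big|\lesssim\alpha^{3/2}e^{-s/2}.
$$

On the initial support $Y\le2\alpha$. Hence $Y\le3\alpha<d^\alpha$ for all $s$, if $\alpha$ is small. Thus $\omega$ and $\theta$ stay supported in $\{r<d\}$. In the Euler case they therefore solve (2).

**Hölder regularity.** We have $|\nabla f|\lesssim|\partial f|/x$. So by (10), the functions $f=\Omega$ and $f=G_1$ are bounded and satisfy

$$
|f|\lesssim x^\alpha,\qquad |\nabla f|\lesssim x^{\alpha-1}.
$$

For two points at distance $\delta$, use the first bound if one of them has $x\le\delta$, and the second otherwise. This shows that the odd extensions of $\Omega$ and $G_1$ are in $C^\alpha(\overline{\mathbb R^2_+})$.

Since $G$ is a gradient, $\nabla G_2=\partial_yG=r^{-1}\partial_2G$. Thus $G_2$ is bounded, $|G_2|\lesssim r^\alpha$ and $|\nabla G_2|\lesssim r^{\alpha-1}$. The same argument with $r$ in place of $x$ shows that its even extension is in $C^\alpha$.

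These estimates are linear and use only one $\xi$-derivative. Applied to differences, they give

$$
\|\Omega(s)-\Omega_\infty\|_{C^\alpha}+\|G(s)-G_\infty\|_{C^\alpha}\lesssim\|W(s)-W_\infty\|_1\to0. \tag{21}
$$

Since $W_\infty\in X^2$, they also apply to $\mathbf x\cdot\nabla\Omega_\infty$ and to the gradient field $\mathbf x\cdot\nabla G_\infty$. So the dilates of $(\Omega_\infty,G_\infty)$ depend continuously on the dilation factor in $C^\alpha$.

**The profile.** Put $\Omega_*=\Omega_\infty/a_\infty$, and define $\Theta_*$ by $\nabla\Theta_*=G_\infty/a_\infty^2$ and $\Theta_*(0)=0$. Then (20) and (21) give (4).

The steady form of (9), divided by powers of $a_\infty$, consists of the first equation in (3) and the gradient of the second. Both sides of the second equation vanish at the origin, so (3) holds.

By (10) and (19), $\Omega_*\sim3\mu x^\alpha/a_\infty$ at the origin. Hence $\Omega_*\not\equiv0$, and

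$$
(T-t)\,\|\omega(t)\|_{L^\infty}\to\|\Omega_*\|_{L^\infty}>0 .
$$

So the solution blows up at time $T$.

**The solution class.** On compact subintervals of $[0,T)$, the functions $\omega$ and $\nabla\theta$ are bounded in $C^\alpha$ and compactly supported. By the Schauder estimate, $\mathbf u\in C^{1,\alpha}$ in the half plane. The odd reflection of $\omega$ across $y=0$ has mean zero, so $\mathbf u=O(r^{-2})$ at infinity and $\mathbf u\in L^2$.

In the cylinder, the Schauder estimate for $\tilde\psi e_\vartheta$ shows that the meridional velocity is $C^{1,\alpha}$. Because $\varepsilon>0$ and $\sqrt\eta$ is smooth, $\sqrt{\theta_0}$ is $C^{1,\alpha}$. It is transported by a $C^{1,\alpha}$ flow. So $u^\vartheta=\sqrt\theta/R$ is $C^{1,\alpha}$, nonnegative, even in $x$ and supported away from the axis. The energy in each period is finite because the velocity is bounded.

Finally, two finite-energy solutions with the same data and with Lipschitz velocity (and Lipschitz $\theta$ for Boussinesq) coincide, by the $L^2$ estimate for their difference and Gronwall's inequality. The solutions constructed here are therefore the unique local solutions of the Hölder theory (see [2] for Boussinesq). This proves (a) and (b). ∎
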